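# The exact number of solutions to the isotropic horospherical $p$-Minkowski problem in the hyperbolic plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li–Xu and Li–Wan classified the solutions of the isotropic horospherical $p$-Minkowski problem in $\mathbb H^2$ for $p\ge-7$. For $p<-7$ only lower bounds on the number of solutions were known. We complete the classification by determining the exact number of solutions for every $p<-7$ and every value of the prescribed constant. In particular, we find the sharp threshold for uniqueness. We also show that every nonconstant solution is nondegenerate modulo rotations. The associated period function is not monotone in general, but we prove that its derivative is positive wherever the period is at most $\pi$.

## 1. Introduction

The isotropic horospherical $p$-Minkowski problem in $\mathbb H^2$ asks for the positive solutions $\varphi\in C^2(\mathbb S^1)$ of

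$$
\varphi^{-p}\Big(\varphi''-\frac{\varphi'^2}{2\varphi}+\frac{\varphi-\varphi^{-1}}2\Big)=\gamma, \tag{1}
$$

where $\gamma>0$ is a constant and $\mathbb S^1=\mathbb R/2\pi\mathbb Z$. The function $\log\varphi$ is then the horospherical support function of a uniformly horospherically convex curve.

### Known results

Li and Xu [5] introduced the problem and settled the case $p\ge-1$. All solutions are constant if $p>-1$, and they correspond to geodesic circles if $p=-1$.

Let $p<-1$. Then (1) has exactly one constant solution, the root $c>1$ of $c^{1-p}-c^{-1-p}=2\gamma$. Put

$$
\omega=\omega(p,\gamma)=\sqrt{\frac{1-p}{2}+\frac{1+p}{2c^2}} .
$$

As $\gamma$ increases from $0$ to $\infty$, $\omega$ increases strictly from $1$ to $\sqrt{(1-p)/2}$. For an integer $j\ge2$, we have $\omega>j$ if and only if

$$
p<1-2j^2\quad\text{and}\quad \gamma>\gamma_j(p):=\frac{1-j^2}{1+p}\Big(\frac{2j^2-1+p}{1+p}\Big)^{\frac{p-1}2}. \tag{2}
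$$

Li and Wan [4, Theorem 1.2] proved the following.

* If $-7\le p<-1$, the constant is the only solution.
* If (2) holds, there is at least one nonconstant solution with $j$-fold symmetry.

To my knowledge these are the best previous results. They give no upper bound on the number of solutions for any $p<-7$, and they leave uniqueness open when $p<-7$ and $\gamma\le\gamma_2(p)$.

In the Euclidean plane, complete classifications are due to Andrews [1] for the isotropic $L_p$ Minkowski problem, and to Tao [9], following [3, 6], for the isotropic $L_p$ dual Minkowski problem. In those problems scaling normalizes the prescribed constant. Equation (1) has no such scaling.

### New results

**Theorem A.** *Let $p<-1$ and $\gamma>0$. Up to rotation, (1) has exactly*

$$
\lceil\omega(p,\gamma)\rceil-1
$$

*positive solutions. They are the constant $c$ and, for each integer $j$ with $2\le j<\omega$, exactly one solution $\varphi_j$ of least period $2\pi/j$. Moreover:*

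1. *The constant is the only solution if and only if $p\ge-7$, or $p<-7$ and*
$$\gamma\le\gamma_2(p)=\frac{-3}{1+p}\Big(\frac{7+p}{1+p}\Big)^{\frac{p-1}2}.$$
2. *The kernel of the linearization of (1) at $\varphi_j$, acting on $2\pi$-periodic functions, is spanned by $\varphi_j'$.*
3. *Normalize $\varphi_j$ to have a minimum at $\theta=0$. Then it depends real analytically on $\gamma\in(\gamma_j(p),\infty)$ and tends uniformly to the constant solution as $\gamma\downarrow\gamma_j(p)$.*
4. *If $2\le i<j<\omega$, then $\min\varphi_i<\min\varphi_j<c<\max\varphi_j<\max\varphi_i$.*

Together with [5], this classifies the solutions of (1) for all $p\in\mathbb R$ and $\gamma>0$. The existence of $\varphi_j$ and the case $p\ge-7$ are due to [4], and our argument recovers them. What is new is that for $p<-7$ there are no other solutions, together with the resulting sharp threshold and statements 2–4.

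As in [1, 4], we study the half-period $T(E)$ of the solution of the ordinary differential equation (1) with energy $E$. One cannot proceed by proving that $T$ is always monotone: this is false for every $p<-2$ when $\gamma$ is small (Remark 6). We prove the following instead.

**Theorem B.** *Let $p<-1$ and $\gamma>0$. If $T(E)\le\pi/2$, then $\omega>2$ and $T'(E)>0$.*

Section 3 proves a priori bounds for orbits with $T\le\pi/2$. Section 4 gives a criterion for the sign of $T'$ on a single orbit, in the spirit of the criteria of Schaaf [8], Chicone [2] and Rothe [7]. Section 5 checks that the bounds imply the criterion. The proofs are self-contained.

## 2. The period function

From now on $m=-p>1$. We first regard (1) as an equation on $\mathbb R$.

Put $w=(\varphi'^2+\varphi^2+1)/(2\varphi)$. Then (1) reads $\varphi''+\varphi-w=\gamma\varphi^{-m}$, and $w'=(\varphi'/\varphi)(\varphi''+\varphi-w)$. Hence

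$$
E=w+\frac\gamma m\varphi^{-m}=\frac{\varphi'^2}{2\varphi}+U(\varphi),\qquad U(x)=\frac{x+x^{-1}}2+\frac\gamma m x^{-m},
$$

is constant along solutions. It follows that

$$
\varphi'^2=F(\varphi),\qquad F(x)=2Ex-x^2-1-\frac{2\gamma}m x^{1-m}, \tag{3}
$$

$$
\varphi''=E-\varphi+\frac{m-1}{m}\gamma\varphi^{-m}. \tag{4}
$$

The function $U$ is strictly convex and tends to infinity at $0$ and at $\infty$. Its minimum is $E_0=U(c)>1$. From $1-c^{-2}=2\gamma c^{-m-1}$, and from (4) for the constant solution, we get

$$
\omega^2=1+(m-1)\gamma c^{-m-1}<\frac{m+1}2,\qquad E_0=c\Big(1-\frac{\omega^2-1}{m}\Big). \tag{5}
$$

For $E>E_0$, the function $F=2x(E-U)$ has exactly two positive zeros $a<c<b$, both simple. The corresponding energy level is a single periodic orbit, of least period $2T(E)$, where

$$
T(E)=\int_a^b\frac{dx}{\sqrt{F(x)}} .
$$

Thus the nonconstant solutions on $\mathbb S^1$, up to rotation, correspond bijectively to the energies $E>E_0$ for which $T(E)=\pi/j$ with $j$ a positive integer.

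The next lemma is from [4]. We include a short proof.

**Lemma 1.** *We have $T<\pi$, $\ \lim_{E\downarrow E_0}T=\pi/\omega$, and $\lim_{E\to\infty}T=\pi$.*

*Proof.* By the remainder formula for linear interpolation, for each $x\in(a,b)$ there is $\xi\in(a,b)$ with

$$
F(x)=-\tfrac12F''(\xi)(x-a)(b-x)=\big(1+(m-1)\gamma\xi^{-m-1}\big)(x-a)(b-x).
$$

Since $\int_a^b((x-a)(b-x))^{-1/2}dx=\pi$, and $a,b\to c$ as $E\downarrow E_0$, the first two claims follow.

For $0<t<1$ we have $F(2Et)/(4E^2)\to t-t^2$ as $E\to\infty$. Fatou's lemma gives $\liminf T\ge\int_0^1(t-t^2)^{-1/2}dt=\pi$. ∎

## 3. Orbits with half-period at most $\pi/2$

**Proposition 2.** *Suppose $T(E)\le\pi/2$. Then $m>3$, and with $x_*=\dfrac{mE}{m-3}$ the following hold.*

* (a) $(m-1)\gamma x_*^{-m-1}>3$.
* (b) $\omega>2$, *and hence* $m>7$.
* (c) $a>\dfrac{m-2}{m-3}E$.

*Proof.* Normalize the solution so that $\varphi(0)=a$, $\varphi(T)=b$ and $\varphi'>0$ on $(0,T)$. Let $\theta(x)$ be the inverse function. Then $\sin2\theta(x)>0$ for $a<x<b$. Since $\varphi''(T)<0$, equation (4) gives $b>E$.

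For a constant $d\le E$, put $Z=(\varphi-d)\varphi'$. This choice is modelled on the identity $(hh')''+4hh'=0$ for the support function $h$ of a centred Euclidean ellipse.

We have $Z''=3\varphi'\varphi''+(\varphi-d)\varphi'''$, and (4) gives $\varphi'''=-(1+(m-1)\gamma\varphi^{-m-1})\varphi'$. Therefore

$$
Z''+4Z=-G_d(\varphi)\,\varphi',
$$

where

$$
G_d(x)=(m-1)\gamma x^{-m-1}\Big(\frac{m-3}mx-d\Big)-3(E-d).
$$

Since $Z(0)=Z(T)=0$, integration by parts gives

$$
\int_0^T(Z''+4Z)\sin2\theta\,d\theta=Z'(T)\sin 2T=(b-d)\varphi''(T)\sin2T\le0 .
$$

Thus

$$
\int_a^bG_d(x)\sin2\theta(x)\,dx\ge0\qquad\text{for every }d\le E. \tag{6}
$$

Take $d=E$ first. Then (6) forces $\frac{m-3}mx-E$ to be positive somewhere in $(a,b)$. Hence $m>3$ and $b>x_*$, and (6) becomes

$$
\int_a^bx^{-m-1}(x-x_*)\sin2\theta(x)\,dx\ge0. \tag{7}
$$

(a) Take $d=mE/(m+1)$. Then

$$
G_d'(x)=(m-1)(m-3)\gamma x^{-m-2}(x_*-x),
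$$

so $G_d$ has a strict global maximum on $(0,\infty)$ at $x_*$. By (6) this maximum is positive. Its value is

$$
G_d(x_*)=(E-d)\big((m-1)\gamma x_*^{-m-1}-3\big),
$$

which proves (a).

(b) If $c\le x_*$, then (a) and the first formula in (5) give $\omega^2>4$. If $c>x_*$, then $E_0<E<c(1-3/m)$, and the second formula in (5) gives $\omega^2>4$. Since $\omega^2<(m+1)/2$, we conclude that $m>7$.

(c) Suppose, to the contrary, that

$$
a\le\frac{m-2}{m-3}E=\frac{m-2}m\,x_*. \tag{8}
$$

Then $a<x_*<b$. We claim that $\varphi''+4(\varphi-a)>0$ on $[0,T]$.

The right side of (4) is decreasing in $\varphi$. At $\varphi=x_*$ it equals $\frac{x_*}m\big((m-1)\gamma x_*^{-m-1}-3\big)$, which is positive by (a). This proves the claim where $\varphi\le x_*$. Where $\varphi>x_*$, (4) and (8) give

$$
\varphi''+4(\varphi-a)>E+3x_*-4a\ge\frac{5E}{m-3}>0 .
$$

Now let $Y=\varphi'\sin2\theta-2(\varphi-a)\cos2\theta$. Then $Y(0)=0$, and $Y'=(\varphi''+4(\varphi-a))\sin2\theta>0$ on $(0,T)$. So $(\varphi-a)/\sin2\theta$ is increasing on $(0,T)$. Equivalently,

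$$
r(x)=\frac{\sin2\theta(x)}{x-a}
$$

is positive and decreasing on $(a,b)$. In particular $(x-x_*)r(x)\le(x-x_*)r(x_*)$. Using (7) and $b>x_*$, we obtain

$$
\begin{aligned}
0&\le\int_a^bx^{-m-1}(x-x_*)(x-a)\,dx\\
&<\int_a^\infty x^{-m-1}(x-x_*)(x-a)\,dx
=\frac{a^{1-m}}{m-1}\Big(\frac a{m-2}-\frac{x_*}m\Big).
\end{aligned}
$$

This contradicts (8). ∎

## 4. A criterion for the sign of $T'$

Fix $E>E_0$ and substitute $s=1/(Ex)$. Put $\lambda=\frac{m+1}m\gamma E^{m-1}$ and

$$
P(s)=s^2F\Big(\frac1{Es}\Big)=2s-s^2-E^{-2}-\frac{2\lambda}{m+1}s^{m+1},
$$

$$
D(s)=\tfrac12P'(s)=1-s-\lambda s^m .
$$

The function $P$ is positive between its simple zeros

$$
s_-=\frac1{Eb},\qquad s_+=\frac1{Ea}.
$$

The function $D$ is strictly decreasing on $(0,\infty)$, and its unique zero $s_0$ lies in $(s_-,s_+)$.

**Lemma 3.** *The function $T$ is real analytic in $(E,\gamma)$. Let $g$ be real analytic near $[s_-,s_+]$, and put $W=g'P-gD$. If $W(s_-)=W(s_+)=K$, then*

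$$
K E^2\,T'(E)=\int_{s_-}^{s_+}\frac{W(s)-K}{P(s)^{3/2}}\,ds. \tag{9}
$$

*Proof.* In a thin complex neighbourhood of $[a,b]$, the only zeros of $F$ are $a$ and $b$. So $\sqrt F$ has a single-valued branch on this neighbourhood minus $[a,b]$. For a suitably oriented loop around $[a,b]$, we have $T=\frac12\oint F^{-1/2}dx$.

The same loop works for all nearby $(E,\gamma)$. Hence $T$ is analytic and, since $\partial_EF=2x$,

$$
T'(E)=-\frac12\oint xF^{-3/2}\,dx=-\frac1{2E^2}\oint P^{-3/2}\,ds .
$$

The last loop surrounds $[s_-,s_+]$. It is oriented so that $\frac12\oint hP^{-1/2}ds=\int_{s_-}^{s_+}hP^{-1/2}ds$ for holomorphic $h$.

We have $WP^{-3/2}=(gP^{-1/2})'$, so this function integrates to zero around a sufficiently thin loop. Therefore

$$
KE^2T'(E)=\frac12\oint(W-K)P^{-3/2}ds .
$$

The function $h=(W-K)/P$ is holomorphic near $[s_-,s_+]$, which gives (9). ∎

We now introduce three functions that depend only on $m$:

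$$
M(s)=s^{m-1}\big(m-(m-1)s\big),\qquad Q(s)=m(m-1)s^{m-2},
$$

$$
H(s)=\frac{3M(s)^2}{Q(s)}-\int_0^s(1-t)M(t)\,dt .
$$

Direct calculation gives

$$
M'=(1-s)Q,\qquad D''=-\lambda Q,\qquad D+(1-s)D'=-\lambda M. \tag{10}
$$

In particular, $M$ is positive and increasing on $(0,1]$. Since $3M^2/Q=\frac{3}{m(m-1)}s^m(m-(m-1)s)^2$, we also have

$$
H'(s)=M(s)\Big(\frac{3(m-(m-1)s)}{m-1}-\frac{6s}m-(1-s)\Big)=\frac{2(m+3)}m\,M(s)\,(s_*-s), \tag{11}
$$

where

$$
s_*=\frac{m(2m+1)}{2(m-1)(m+3)}=1-\frac{3(m-2)}{2(m-1)(m+3)} . \tag{12}
$$

Moreover, $H(0+)=0$ and $H(1)=\frac3{m(m-1)}-\frac3{(m+1)(m+2)}>0$. By (11), it follows that $H>0$ on $(0,1]$.

**Proposition 4.** *Suppose $s_+<1$. If*

$$
(s-s_0)\big(H(s)-H(s_0)\big)>0\qquad\text{for all }s\in[s_-,s_+]\setminus\{s_0\}, \tag{13}
$$

*then $T'(E)>0$. If the reverse strict inequality holds for all such $s$, then $T'(E)<0$.*

*Proof.* For a constant $\beta$ to be chosen, let

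$$
g(s)=H(s_0)+\int_0^s(s-t)M(t)\,dt+\beta(1-s).
$$

Then $g''=M$. Put

$$
k(s):=g+(1-s)g'=H(s_0)+\int_0^s(1-t)M(t)\,dt .
$$

The function $k$ is independent of $\beta$ and positive on $(0,1)$. It satisfies

$$
k'=(1-s)M,\qquad \frac{3M^2}Q-k=H-H(s_0).
$$

Let $W=g'P-gD$. Using $P'=2D$, $g=k-(1-s)g'$ and (10), we find

$$
W'=MP+g'D-gD'=MR,\qquad R:=P-\lambda g'-\frac{kD'}M .
$$

By (10) again,

$$
\Big(\frac{D'}M\Big)'=\frac{Q\,\big(-\lambda M-(1-s)D'\big)}{M^2}=\frac{QD}{M^2}.
$$

Consequently

$$
\begin{aligned}
R'&=2D-\lambda M-(1-s)D'-\frac{kQD}{M^2}\\
&=D\Big(3-\frac{kQ}{M^2}\Big)=\frac{Q}{M^2}\,D\,\big(H-H(s_0)\big).
\end{aligned} \tag{14}
$$

The constant $\beta$ enters $R$ only through the additive term $\lambda\beta$. We choose it so that $\int_{s_-}^{s_+}MR\,ds=0$. Then $W(s_-)=W(s_+)=:K$.

We next show that $K>0$. Since $P(s_\pm)=0$, we have $g(s_\pm)=-K/D(s_\pm)$. Also $D(s_-)>0>D(s_+)$ and $(g/(1-s))'=k/(1-s)^2$. Hence

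$$
0<\int_{s_-}^{s_+}\frac{k\,ds}{(1-s)^2}=K\Big(\frac1{(1-s_+)|D(s_+)|}+\frac1{(1-s_-)D(s_-)}\Big),
$$

so $K>0$.

Now assume (13). Since $D$ has the sign of $s_0-s$, (14) shows that $R$ is strictly decreasing on $[s_-,s_+]$. As $W'=MR$ has integral zero, it is first positive and then negative. Therefore $W>K$ on $(s_-,s_+)$, and (9) gives $T'(E)>0$.

Under the reverse inequality, $R$ is strictly increasing. Then $W<K$ on $(s_-,s_+)$, and $T'(E)<0$. ∎

## 5. Proofs of the theorems

Write $\sigma_y=1-y/m$.

**Lemma 5.** *Let $m\ge7$. Then $H$ is strictly increasing on $(0,\sigma_3]$, and $H\ge H(\sigma_3)$ on $[\sigma_3,\sigma_1]$.*

*Proof.* Since $m(m-2)<(m-1)(m+3)$, formula (12) gives $s_*>\sigma_{3/2}>\sigma_3$. The first claim now follows from (11).

On $(0,1]$, $H$ increases up to $s_*$ and decreases afterwards. So for the second claim it suffices to show that $H(\sigma_1)\ge H(\sigma_3)$. By (11) and the monotonicity of $M$,

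$$
\frac{m}{2(m+3)}\big(H(\sigma_1)-H(\sigma_3)\big)\ge\int_{\sigma_{5/2}}^{\sigma_1}M(s)(\sigma_{3/2}-s)\,ds\ge\frac{M(\sigma_{5/2})}{2m^2}-\frac{M(\sigma_1)}{8m^2}.
$$

It remains to check that $M(\sigma_1)\le4M(\sigma_{5/2})$. We have

$$
\frac{M(\sigma_1)}{M(\sigma_{5/2})}=\Big(1-\frac3{2(m-1)}\Big)^{-(m-1)}\cdot\frac{4m-2}{7m-5}.
$$

Both factors are positive and decreasing in $m\ge7$. Hence the ratio is at most its value at $m=7$, which is

$$
\Big(\frac43\Big)^6\cdot\frac{13}{22}<6\cdot\frac{13}{22}<4 .
$$

This proves the lemma. ∎

**Proof of Theorem B.** Suppose $T(E)\le\pi/2$. Proposition 2(b) gives $\omega>2$ and $m>7$.

Since $E>1$, Proposition 2(c) gives

$$
s_+=\frac1{Ea}<\frac{m-3}{m-2}<\sigma_1<1 .
$$

Next, $\sigma_3=E/x_*$ and $x_*>E>1$. So Proposition 2(a) gives

$$
\lambda\sigma_3^m=\frac{m+1}m\,E^{2m-1}x_*\cdot\gamma x_*^{-m-1}>\frac3{m-1}>\frac3m=1-\sigma_3 .
$$

Thus $D(\sigma_3)<0$, which means that $s_0<\sigma_3$.

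We can now verify (13). For $s\le\sigma_3$ it holds because $H$ is strictly increasing on $(0,\sigma_3]$. For $\sigma_3<s\le s_+$, Lemma 5 gives $H(s)\ge H(\sigma_3)>H(s_0)$. Proposition 4 therefore yields $T'(E)>0$. ∎

**Proof of Theorem A.** By Lemma 1, $T$ never equals $\pi$. So only the levels $T=\pi/j$ with $j\ge2$ matter.

If $\omega\le2$, Theorem B shows that $T>\pi/2$ everywhere. Hence the constant is the only solution.

Let $\omega>2$. By Lemma 1, $T-\pi/2$ is negative near $E_0$ and positive for large $E$. By Theorem B, its derivative is positive at each of its zeros. It therefore has exactly one zero $E_2$, and it is negative before $E_2$ and positive after it.

By Theorem B again, $T'>0$ on $(E_0,E_2]$. Thus

$$
T:(E_0,E_2]\longrightarrow(\pi/\omega,\pi/2]
$$

is an increasing bijection. For an integer $j\ge2$, the equation $T(E)=\pi/j$ consequently has exactly one root $E_j$ if $j<\omega$, and no root otherwise.

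In both cases the number of solutions is

$$
1+\#\{j\in\mathbb Z:2\le j<\omega\}=\lceil\omega\rceil-1,
$$

because $\omega>1$. Statement 1 follows from (2). Statement 4 follows because $E_i>E_j$ for $i<j$, and because $a$ decreases and $b$ increases strictly with $E$.

*Statement 2.* Let $\varphi(\theta;E)$ be the solution with $\varphi(0)=a(E)$ and $\varphi'(0)=0$. Put $v=\partial_E\varphi|_{E=E_j}$. Both $v$ and $\varphi_j'$ solve the linearized equation on $\mathbb R$. They form a basis of its solutions, since $v(0)=1/U'(a)\ne0$, $\varphi_j'(0)=0$ and $\varphi_j'\not\equiv0$.

Differentiating $\varphi(\theta+2jT(E);E)=\varphi(\theta;E)$ at $E=E_j$ gives

$$
v(\theta+2\pi)-v(\theta)=-2j\,T'(E_j)\,\varphi_j'(\theta)\not\equiv0 .
$$

So the only $2\pi$-periodic solutions of the linearized equation are the multiples of $\varphi_j'$.

*Statement 3.* Since $T$ is analytic and $T'(E_j)>0$, the implicit function theorem shows that $E_j$ is analytic in $\gamma$. Hence so are $a$ and $\varphi_j$.

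Fix $\delta>0$. At $\gamma=\gamma_j(p)$ we have $\omega=j$, so $T(E_0+\delta)>\pi/j$ by the description of $T$ above. By continuity this inequality persists for $\gamma$ slightly larger than $\gamma_j(p)$, and then $E_0<E_j<E_0+\delta$. Thus $E_j-E_0\to0$ as $\gamma\downarrow\gamma_j(p)$, and both $a$ and $b$ tend to the constant solution. ∎

**Remark 6 (the period function need not be monotone).** Let $p<-2$, so that $s_*<1$ by (12). As $E\downarrow E_0$, the interval $[s_-,s_+]$ shrinks to the point $1/(cE_0)<1$. This point tends to $1$ as $\gamma\to0$.

So for small $\gamma$ and $E$ near $E_0$, we have $[s_-,s_+]\subset(s_*,1)$, where $H$ is strictly decreasing. Proposition 4 gives $T'(E)<0$. Since $T<\pi$ and $T\to\pi$ as $E\to\infty$, the function $T$ is not monotone. Hence the conclusion $T'>0$ of Theorem B fails without a restriction on $T$.

**Remark 7 (scope).** Li and Wan also study a $q$-weighted variant of (1) [4, Theorems 1.3 and 1.4]. The results here concern the unweighted problem $q=1$, and no claim is made for $q\ne1$.
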